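\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{defi}{\medskip\noindent{\sc Definition}. }{\medskip}
\newenvironment{notas}{\medskip\noindent{\sc Notations}. }{\medskip}
\newenvironment{remk}{\medskip\noindent{\sc Remark}. }{\medskip}
\newenvironment{remks}{\medskip\noindent{\sc Remarks}. }{\medskip}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\A{\mathbb{A}}
\def\cg{\mathcal{G}}
\def\pg{\mathcal{PG}}
\def\Id{\mathrm{Id}}

\begin{document}

\title[Weak K.A.M. solutions by comparison]{On the selection of weak K.A.M. solutions for symplectic twist maps: a proof by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arnaud and Zavidovique proved that the weak K.A.M. solutions of a symplectic twist map can be chosen continuously, and even in an ordered and Lipschitz way, with respect to the cohomology class. We give a short proof that uses no Aubry-Mather theory and treats all the classes at once. The Lax-Oleinik operator preserves the order of derivatives, so the solutions of the discounted equations are ordered, and an ordered family is automatically Lipschitz. We also give direct proofs of the two companion theorems, on the covering of the annulus by pseudographs and on $C^0$-integrability.
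\end{abstract}

\maketitle

\section{Introduction and Main Results.}

Fathi's weak K.A.M. theory \cite{Fa} describes the action-minimizing orbits of a convex Hamiltonian system through the fixed points of a variational operator. For a twist map of the annulus $\A=\T\times\R$, where $\T=\R/\Z$, it complements the theory of Aubry and Mather \cite{ALD,Ma1}; see \cite{E,Za}. There is one fixed point equation for each cohomology class $c\in\R$, and its solutions may differ by more than a constant. It is therefore not clear that they can be chosen continuously in $c$.

Arnaud and Zavidovique proved in \cite{AZ1} that they can. Their proof starts from the classes with an irrational rotation number, where the solution is unique up to a constant. It then takes one-sided limits at the ends of each interval of classes with a given rational rotation number, interpolates these limits on the Mather set, extends the result to the circle, and checks continuity case by case. In \cite{AZ3}, again with Aubry-Mather theory, they obtained a choice that is ordered and Lipschitz; see also \cite[Chapter 5]{Za} and the related work \cite{Zh}. We prove this stronger statement, with the Banach and Ascoli theorems as the only tools.

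\begin{defi}
A {\em symplectic twist map} is a $C^1$ diffeomorphism $f$ of $\A$, isotopic to the identity, such that $f^*(r\,d\theta)-r\,d\theta$ is exact and such that, for a lift $F=(F_1,F_2)$, all the maps $r\mapsto F_1(x,r)$ are increasing diffeomorphisms of $\R$.
\end{defi}

\begin{theorem}[{\cite[Theorem 1.1]{AZ1}, as strengthened in \cite{AZ3}}]\label{T1}
For every symplectic twist map $f$, there is a locally Lipschitz function $u:\T\times\R\to\R$ such that the functions $u_c=u(\cdot,c)$ have the following properties.
\begin{enumerate}
\item $u_c(0)=0$.
\item $u_c$ is a weak K.A.M. solution for the class $c$. In particular it is semi-concave, and the partial graph $\cg(c+u_c')$ of $c+u_c'$ is backward invariant and made of points whose negative orbit is minimizing.
\item If $c\le c'$, then $c+u_c'\le c'+u_{c'}'$ wherever both sides are defined.
\item $\|u_c-u_{c'}\|_\infty\le|c-c'|$.
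\item $\frac{\partial u}{\partial\theta}$ is continuous on the set where it exists.
\end{enumerate}
\end{theorem}

The idea is to obtain the order (3) first, at the level of the operator, before any solution is known. The Lax-Oleinik operator preserves the order of derivatives. So does its discounted version, which is a contraction, and hence the discounted solutions are ordered. Two ordered derivatives with means $c$ and $c'$ are at $L^1$ distance $|c-c'|$, which gives (4) uniformly in the discount. It only remains to pass to the limit.

\begin{remks}
\begin{enumerate}
\item The ingredients are classical; what we add is their use in this problem. Discounting goes back, in this context, to \cite{LPV}; see \cite{DFIZ,ST} for discrete time. Lemma \ref{Lorder} is a case of Topkis' theorem on the minimization of submodular functions \cite{To}, and transferring such a property to the fixed point of a discounted operator is a standard method of dynamic programming \cite{HP,SM}. The lemma is also the analogue of the comparison principle for the forced Burgers equation, whose relation with twist maps is studied in \cite{JKM,E,Be}.
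\item The normalized discounted solutions converge as the discount vanishes \cite{DFIZ}. We do not use this, but it shows that our $u_c$ is the solution selected in \cite{DFIZ}, minus its value at $0$. The continuity of this particular choice is obtained in \cite[Appendix A.2]{AZ1}, as a consequence of the analysis described above. The discontinuity exhibited in that appendix only affects the additive constant.
\end{enumerate}
\end{remks}

Call {\em continuous selection} any continuous $u$ that satisfies points (1) and (2) of Theorem \ref{T1}. Let $\rho(c)$ be the rotation number of the class $c$ (see Proposition \ref{Prot}). The {\em full pseudograph} $\pg(c+u_c')$ is the fiberwise convex hull of the closure of $\cg(c+u'_c)$. Ordered families of pseudographs that cover the annulus first appeared in the work of Katznelson and Ornstein \cite{KO}.

\begin{theorem}[{\cite[Theorem 1.2]{AZ1}}]\label{T2}
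Let $u$ be a continuous selection.
\begin{enumerate}
\item The sets $\pg(c+u'_c)$, $c\in\R$, cover $\A$.
\item If $\rho(c)<\rho(c')$, then $\pg(c+u_c')$ lies strictly below $\pg(c'+u'_{c'})$ on every vertical.
\end{enumerate}
\end{theorem}

The map $f$ is {\em $C^0$-integrable} if $\A$ has a continuous foliation whose leaves are invariant continuous graphs.

\begin{theorem}[{\cite[Theorem 1.3]{AZ1}}]\label{T3}
For a continuous selection $u$, the following are equivalent:
\begin{enumerate}
\item $f$ is $C^0$-integrable;
\item $u$ is $C^1$.
\end{enumerate}
When they hold, $u$ is the only continuous selection, the leaves are the graphs of the $c+u_c'$, and $\theta\mapsto\theta+\frac{\partial u}{\partial c}(\theta,c)$ semi-conjugates the projected dynamics of the corresponding leaf to the rotation by $\rho(c)$.
\end{theorem}

\begin{remk}
Near a rational leaf we keep the idea of \cite{AZ1,AZ2}, which is to compute the area of a small triangle. We do not need the Green bundles or the ergodic decomposition used there. The further results of \cite{AZ1}, on Lipschitz integrability and on the straightening of foliations, are not discussed here.
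\end{remk}

The paper is organized as follows.
\begin{itemize}
\item Section \ref{S2} contains the whole proof of Theorem \ref{T1}.
\item Section \ref{S3} introduces rotation numbers and proves Theorem \ref{T2}.
\item Sections \ref{S4} and \ref{S5} prove the two implications of Theorem \ref{T3}.
\end{itemize}

\section{The Lax-Oleinik operator and proof of Theorem \ref{T1}}\label{S2}

\subsection{The setting}
Fix a lift $F$ of $f$. It has a {\em generating function} (see \cite{Go}), that is, a $C^2$ function $S:\R^2\to\R$ such that
\begin{itemize}
\item $S(y+1,x+1)=S(y,x)$, and $S(y,x)/|x-y|\to+\infty$ as $|x-y|\to\infty$;
\item $\partial_1\partial_2S<0$;
\item $F(y,r)=(x,R)$ if and only if $r=-\partial_1S(y,x)$ and $R=\partial_2S(y,x)$.
\end{itemize}
Integrating $\partial_1\partial_2S$ over a rectangle gives
\begin{equation}\label{Emonge}
S(y,x)+S(y',x')<S(y,x')+S(y',x)\qquad\text{if } y<y'\text{ and }x<x'.
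\end{equation}
An orbit is {\em minimizing} if each finite segment $(x_k)$ of its projection minimizes the action $\sum S(x_k,x_{k+1})$ with fixed ends. A function $v$ is {\em $K$-semi-concave} if for each $x$ there is $p$ such that $v(x+h)\le v(x)+ph+Kh^2$ for all $h$.

\begin{notas}
Functions on $\T$ are seen as $1$-periodic functions on $\R$. We write $E_c=c\,\Id+C^0(\T,\R)$; this space is complete for the uniform distance. The {\em Lax-Oleinik operator} is
$$LU(x)=\inf_{y\in\R}\big(U(y)+S(y,x)\big).$$
We write $U\preceq V$ when $V-U$ is non-decreasing.
\end{notas}

A function $u\in C^0(\T,\R)$ is a {\em weak K.A.M. solution} for the class $c$ if $U=c\,\Id+u$ satisfies
\begin{equation}\label{Ekam}
U=LU+\alpha(c)
\end{equation}
for some constant $\alpha(c)$. We then call $U$ a {\em solution of class $c$}. The operator $L$ commutes with the addition of constants and does not increase uniform distances. Hence the constant depends only on $c$: for two solutions $U,V\in E_c$ with constants $a,b$, the functions $L^nU-L^nV=U-V-n(a-b)$ stay bounded.

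\subsection{Two properties of the operator}
The first one is the usual a priori bound.

\begin{lemma}\label{Lbound}
For every $C>0$ there are $M$ and $K$ such that, for $|c|\le C$ and $U\in E_c$, the infimum defining $LU(x)$ is attained, every minimizer $y$ satisfies $|x-y|\le M$, and $LU-c\,\Id$ is $1$-periodic, $K$-Lipschitz and $K$-semi-concave.
\end{lemma}

\begin{proof}
Periodicity and the existence of a minimizer $y$ follow from the first property of $S$. Comparing $y$ with its integer translate in $[x,x+1)$ shows that $S(y,x)+c(y-x)$ is bounded above by a constant that depends only on $C$. By superlinearity, this bounds $|x-y|$. The function $v=LU-c\,\Id$ satisfies
$$v(x+h)-v(x)\le S(y,x+h)-S(y,x)-ch.$$
The first and second derivatives of $S$ are bounded on $\{|x-y|\le M+1\}$, so this gives the Lipschitz and semi-concavity inequalities for $|h|\le1$. They extend to all $h$ after increasing $K$.
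\end{proof}

\begin{lemma}\label{Lorder}
If $U\in E_c$, $V\in E_{c'}$ and $U\preceq V$, then $LU\preceq LV$.
\end{lemma}

\begin{proof}
Let $x<x'$. Take a minimizer $y$ for $LU(x)$ and a minimizer $z$ for $LV(x')$. We have to show that
$$LV(x)+LU(x')\le LV(x')+LU(x)=V(z)+S(z,x')+U(y)+S(y,x).$$
If $y\le z$, test $LV(x)$ with $y$ and $LU(x')$ with $z$, and use $V(y)+U(z)\le V(z)+U(y)$. If $z<y$, test $LV(x)$ with $z$ and $LU(x')$ with $y$, and use \eqref{Emonge}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}\label{ssproof}
For $0<\lambda<1$, the map
$$U\longmapsto L\big(\lambda U+(1-\lambda)c\,\Id\big)$$
is a $\lambda$-contraction of $E_c$. Its iterates, starting from $c\,\Id$, converge to a fixed point $U^\lambda_c$.

Let $c\le c'$, so that $c\,\Id\preceq c'\,\Id$. The relation $\preceq$ is preserved by convex combinations, by $L$ (Lemma \ref{Lorder}) and by limits. Therefore $U^\lambda_c\preceq U^\lambda_{c'}$. Set $u^\lambda_c=U^\lambda_c-U^\lambda_c(0)-c\,\Id$. The function $(c'-c)\Id+u^\lambda_{c'}-u^\lambda_c$ is non-decreasing, and its values at $0$ and $1$ are $0$ and $c'-c$. So for $x\in[0,1]$,
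$$-(c'-c)x\le u^\lambda_{c'}(x)-u^\lambda_c(x)\le(c'-c)(1-x).$$
Thus $u^\lambda_c(x)$ is $1$-Lipschitz in $c$. By Lemma \ref{Lbound} it is also Lipschitz in $x$, uniformly for all $\lambda$ and bounded $c$. It vanishes at $x=0$. By Ascoli's theorem, it converges locally uniformly in $(x,c)$, along a sequence $\lambda\to1$, to a locally Lipschitz function $u(x,c)$. Points (1), (3) and (4) pass to the limit. Moreover, the function
$$c\,\Id+u_c^\lambda-L\big(c\,\Id+\lambda u_c^\lambda\big)$$
is constant, hence so is its limit $c\,\Id+u_c-L(c\,\Id+u_c)$. Thus every $u_c$ is a weak K.A.M. solution, and the construction is complete.

\medskip
The remaining assertions are standard properties of solutions, which we prove for completeness. By Lemma \ref{Lbound}, the $u_c$ are uniformly Lipschitz and semi-concave for bounded $c$. If $(x_j,c_j)\to(x,c)$, every limit point $p$ of $u'_{c_j}(x_j)$ therefore satisfies the semi-concavity inequality for $u_c$ at $x$. So $p=u_c'(x)$ when this derivative exists, which is point (5).

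For a solution $U$ of class $c$, put
$$\Delta_U(y,x)=U(y)+S(y,x)+\alpha(c)-U(x)\ge0,$$
and call $y$ a {\em predecessor} of $x$ if $\Delta_U(y,x)=0$. By \eqref{Ekam}, every point has one. If $y$ is a predecessor of $x$, then, up to constants, $S(y,\cdot)$ touches $U$ from above at $x$ and $-S(\cdot,x)$ touches $U$ from below at $y$. As $U$ is semi-concave, it is differentiable at $y$, and
\begin{equation}\label{Eder}
U'(y)=-\partial_1S(y,x),\qquad U'(x)=\partial_2S(y,x)\ \text{ if $U'(x)$ exists}.
\end{equation}
In the latter case $F^{-1}(x,U'(x))=(y,U'(y))$, so the graph of $U'$ is backward invariant. Finally, the sum of $\Delta_U$ along a finite sequence of given length differs from the action by a term that depends only on the ends. This sum is non-negative, and it vanishes along the negative orbits just described. These orbits are therefore minimizing. \qed

\section{Rotation numbers and proof of Theorem \ref{T2}}\label{S3}

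\subsection{Chains of predecessors}
A {\em chain} of a solution $U$ is a sequence $(x_n)_{n\ge0}$ in which $x_{n+1}$ is a predecessor of $x_n$ for every $n$.

\begin{lemma}\label{Lchain}
Let $U=c\,\Id+u$ be a solution of class $c$.
\begin{enumerate}
\item[(a)] A point is the predecessor of at most one point. A chain is the projection of the negative orbit of $(x_0,\partial_2S(x_1,x_0))$.
\item[(b)] If $x<x'$ have predecessors $y$ and $y'$ respectively, then $y<y'$.
\item[(c)] The fiber of $\pg(c+u')$ above $x$ is the convex hull of the numbers $\partial_2S(y,x)$, where $y$ is a predecessor of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Point (a) follows from \eqref{Eder}. In (b), $y=y'$ is excluded by (a), and $y>y'$ would give $\Delta_U(y',x)+\Delta_U(y,x')<0$ by \eqref{Emonge}.

For (c), recall that the fiber is the set of super-derivatives of the semi-concave function $U$ at $x$ \cite[Theorem 3.3.6]{CS}. So it contains the numbers $\partial_2S(y,x)$. Conversely, if $x_j\to x$ and $U'(x_j)\to r$, then the predecessors of the $x_j$ accumulate on a predecessor $y$ of $x$, and $r=\partial_2S(y,x)$ by \eqref{Eder}.
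\end{proof}

The next statement belongs to Mather's theory \cite{Ma2}. Theorem \ref{T1} gives a quick proof of it.

\begin{proposition}\label{Prot}
The function $\alpha$ is convex, superlinear and $C^1$. Setting $\rho=\alpha'$, every chain of every solution of class $c$ satisfies
\begin{equation}\label{Erot}
|x_0-x_n-n\rho(c)|\le2\qquad(n\ge0).
\end{equation}
\end{proposition}

\begin{proof}
Let $U$ be a solution of class $c$ and let $P(x)$ be the smallest predecessor of $x$. The map $P$ is increasing and commutes with $x\mapsto x+1$. By Poincar\'e's argument, which does not require continuity, there is $\rho_U$ such that $|x-P^n(x)-n\rho_U|\le1$ for all $x$ and $n$. By Lemma \ref{Lchain}(b), a chain satisfies $P^n(x_0-1)<x_n<P^n(x_0+1)$. This gives \eqref{Erot} with $\rho_U$ in place of $\rho(c)$.

If $V$ is a solution of class $c'$, summing $\Delta_V-\Delta_U$ along a chain of $U$ gives
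\begin{equation}\label{Esum}
0\le\sum_{k=0}^{n-1}\Delta_V(x_{k+1},x_k)=n\big(\alpha(c')-\alpha(c)-(c'-c)\rho_U\big)+O(1).
\end{equation}
So $\alpha$ has at $c$ a supporting line of slope $\rho_U$, and $\alpha$ is convex. It is superlinear because $\Delta_U(0,k)\ge0$ reads $\alpha(c)\ge kc-S(0,k)$ for $k\in\Z$.

Now let $U_c=c\,\Id+u_c$ be given by Theorem \ref{T1}. If $c_j\to c$, chains of $U_{c_j}$ that start at $0$ accumulate on a chain of $U_c$. Hence $\limsup_j|\rho_{U_{c_j}}-\rho_{U_c}|\le4/n$ for every $n$. The convex function $\alpha$ thus has a continuous choice of supporting slopes. It is therefore $C^1$, and $\rho_U=\alpha'(c)$ for every solution $U$ of class $c$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}\label{ssT2}
{\em Point (1).} Given $(x,r)$, let $z$ be defined by $\partial_2S(z,x)=r$. Consider the set of $c$ such that $x$ has a predecessor $\le z$ for $c\,\Id+u_c$, and the set of $c$ such that it has a predecessor $\ge z$. These two sets cover $\R$. They are closed, by Lemma \ref{Lbound} and the continuity of $u$. They are non-empty by \eqref{Erot}, since $\rho(c)\to\pm\infty$ as $c\to\pm\infty$. So they have a common point $c$, and $(x,r)\in\pg(c+u_c')$ by Lemma \ref{Lchain}(c).

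{\em Point (2).} We prove it for arbitrary solutions $U$ and $V$ of classes $c$ and $c'$, by the exchange argument of \cite{ALD}. Let $(x_k)$ be a chain of $U$ and $(y_k)$ a chain of $V$, with $x_0=y_0$. By Lemma \ref{Lchain}(c), and because $\partial_2S(\cdot,x_0)$ is decreasing, it is enough to show that $y_1<x_1$.

By \eqref{Erot}, $y_n<x_n$ for some $n\ge1$. Put $M_k=\max(x_k,y_k)$ and $m_k=\min(x_k,y_k)$ for $0\le k\le n$. Then $(M_k)$ has the same ends as $(x_k)$, and $(m_k)$ has the same ends as $(y_k)$. By \eqref{Emonge}, this exchange does not increase the total action, so
$$\sum_{k=0}^{n-1}\big(\Delta_U(M_{k+1},M_k)+\Delta_V(m_{k+1},m_k)\big)\le0.$$
All the terms therefore vanish. As $M_n=x_n$, Lemma \ref{Lchain}(a) gives $M_k=x_k$ for all $k\le n$, hence $y_1\le x_1$. If $y_1=x_1$, the two chains coincide by the same lemma, which contradicts $y_n<x_n$. \qed

\subsection{Solutions that are $C^1$}\label{ssC1}
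Suppose that $(U_c)_{c\in\R}$ is a family of solutions, with $U_c$ of class $c$, and that each $U_c$ is $C^1$. In the rest of the paper we write
$$\eta_c=U_c',\qquad g_c(x)=F_1(x,\eta_c(x)),\qquad \Delta_c=\Delta_{U_c},\qquad h_c=\partial U_c/\partial c,$$
the last one when it exists. By \eqref{Eder} and Lemma \ref{Lchain}(b), the predecessor of $x$ is unique, and is a continuous increasing function of $x$ that commutes with $x\mapsto x+1$. Its inverse is $g_c$. So the graph of $\eta_c$ is invariant, $g_c$ lifts a circle homeomorphism with rotation number $\rho(c)$, and $\Delta_c(y,x)=0$ if and only if $x=g_c(y)$.

The function $t\mapsto\Delta_t(x,g_c(x))$ is minimal at $t=c$. If $h_c$ exists, differentiating gives
\begin{equation}\label{Econj}
h_c\circ g_c=h_c+\rho(c).
\end{equation}

\section{Proof of the implication (1) $\Rightarrow$ (2) in Theorem \ref{T3}}\label{S4}

\subsection{The leaves give the only solutions}
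Assume that $f$ is $C^0$-integrable. The leaves are strictly ordered and fill $\A$, so they can be labelled by their means. They are then the graphs of functions $\eta_c$, $c\in\R$, with $\int_0^1\eta_c=c$, and $\eta_c(x)$ is continuous in $(x,c)$ and increasing in $c$. Put $U_c(x)=\int_0^x\eta_c$ and $g_c=F_1(\cdot,\eta_c(\cdot))$. The map $g_c$ is an increasing homeomorphism.

The derivative of $y\mapsto U_c(y)+S(y,x)$ is $\partial_1S(y,x)-\partial_1S(y,g_c(y))$, which has the sign of $g_c(y)-x$. So the minimum is at $g_c^{-1}(x)$. Wherever it exists, the derivative of the Lipschitz function $LU_c$ is then $\partial_2S(g_c^{-1}(x),x)=\eta_c(x)$. Hence $U_c$ is a solution, and subsection \ref{ssC1} applies.

For $c\ne c'$, the maps $g_c$ and $g_{c'}$ never agree, so $\Delta_{c'}(x,g_c(x))$ has a positive lower bound. By \eqref{Esum}, $\alpha(c')-\alpha(c)>(c'-c)\rho(c)$. Thus $\rho$ is strictly increasing. By subsection \ref{ssT2}, the derivative of any solution of class $c$ lies between $\eta_{c-\varepsilon}$ and $\eta_{c+\varepsilon}$ for every $\varepsilon>0$. So $u_c=U_c-c\,\Id$, and $u$ is unique.

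It remains to prove that for each $b\in\R$, the function $h_b$ exists and is continuous, and that $h_c\to h_b$ uniformly as $c\to b$. The arguments for existence do not use the convergence, so when proving convergence we may assume that all the $h_c$ exist. They are then non-decreasing, with $h_c(0)=0$ and $h_c(x+1)=h_c(x)+1$, because this is true of the quotients
$$H_{c,c'}=\frac{U_{c'}-U_c}{c'-c}\qquad(c<c').$$
By \eqref{Econj}, they are the announced semi-conjugations.

\subsection{The irrational leaves}
Assume that $\rho(b)$ is irrational. By Poincar\'e's theorem \cite[Chapter 11]{KH}, there is a continuous non-decreasing $h$ such that $h(0)=0$, $h(x+1)=h(x)+1$ and $h\circ g_b=h+\rho(b)$. Let $c<c'$ both tend to $b$ and write $H=H_{c,c'}$. The inequality $\Delta_{c'}(x,g_c(x))\ge0$ reads
$$H\circ g_c\le H+\sigma,\qquad\text{where }\ \sigma=\frac{\alpha(c')-\alpha(c)}{c'-c}\longrightarrow\rho(b).$$
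Fix $x$, and integers $n\ge0$ and $m$ with $h(x)<n\rho(b)+m$. Then $x<g_b^n(0)+m$. For $c$ close to $b$ we get $x<g_c^n(0)+m$, hence $H(x)\le n\sigma+m$. The numbers $n\rho(b)+m$ with $n\ge0$ are dense, so $\limsup H(x)\le h(x)$. The same argument with $n\le0$ and reversed inequalities gives $\liminf H(x)\ge h(x)$.

So $H_{c,c'}\to h$, and the convergence is uniform by monotonicity. Taking $c$ or $c'$ equal to $b$ shows that $h_b$ exists and equals $h$. Letting first $c'$ tend to $c$ shows that $h_c\to h_b$ uniformly.

\subsection{The rational leaves}
Assume that $\rho(b)=p/q$ with $q\ge1$. Put
$$G=F^q-(p,0),\qquad\varphi_c=g_c^q-p,\qquad w_c=\eta_c-\eta_b.$$
The rotation number $\tau_c=q\rho(c)-p$ of $\varphi_c$ has the sign of $c-b$, hence so does $\varphi_c-\Id$, everywhere. By continuity $\varphi_b=\Id$, so $G$ fixes every point of the graph of $\eta_b$. Below, $o(1)$ denotes a quantity that tends to $0$ as $c\to b$, $c\neq b$, uniformly in $x$ and $y$.

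\medskip\noindent{\em Step 1: straightening the leaf.}
The function $U_b$ is semi-concave. It is also semi-convex, since at each $y$ it is touched from below by $-S(\cdot,g_b(y))$ plus a constant. So $\eta_b$ is Lipschitz, and $g_b^{-1}$ has a Lipschitz constant $\ell$. For $c>b$ we have $g_c\ge g_b$, hence
$$\varphi_c(x)-x\ge g_b^{q-1}(g_c(x))-g_b^{q-1}(g_b(x))\ge\ell^{1-q}\big(g_c(x)-g_b(x)\big).$$
Dividing by $w_c(x)$ and letting $c\to b$, we find
$$s(x):=\partial_rG_1(x,\eta_b(x))\ge\ell^{1-q}\,\partial_rF_1(x,\eta_b(x))>0.$$
The implicit function theorem, applied to $G_1(x,r)=x$, shows that $\eta_b$ is $C^1$.

We now conjugate $G$ by $(x,r)\mapsto(x,r-\eta_b(x))$ and keep the same name for it. It is an area and orientation preserving $C^1$ diffeomorphism. It fixes every point of $\{r=0\}$, and it acts on the graph of $w_c$ as $\varphi_c$. Therefore
$DG(x,0)=\left(\begin{smallmatrix}1&s(x)\\0&1\end{smallmatrix}\right)$, and for each fixed $n\ge1$,
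\begin{equation}\label{Estep}
\varphi_c^n(x)-x=\big(ns(x)+o(1)\big)w_c(x).
\end{equation}

\medskip\noindent{\em Step 2: $w_c$ is almost constant between $x$ and $\varphi_c(x)$.}
For $y$ between these two points, $\varphi_c^n(y)-y$ lies between $\varphi_c^n(x)-\varphi_c(x)$ and $\varphi_c^{n+1}(x)-x$. As $s(y)=s(x)+o(1)$, \eqref{Estep} gives $|w_c(y)/w_c(x)-1|\le\frac1n+o(1)$. This holds for every $n$, so $w_c(y)=(1+o(1))w_c(x)$.

\medskip\noindent{\em Step 3: existence of $h_b$.}
Let $\gamma_x$ be the path $t\mapsto G(x,t)$, where $t$ goes from $0$ to $w_c(x)$. The triangle bounded by the vertical at $x$, by $\gamma_x$ and by the graph of $w_c$ has area
$$A_c(x)=\int_x^{\varphi_c(x)}w_c-\int_{\gamma_x}r\,dx.$$
Consider the region between $\{r=0\}$, the graph of $w_c$ and the verticals at $x$ and $x'$. Writing that it has the same area as its image by $G$, we get
$$\int_x^{x'}w_c=\int_{\varphi_c(x)}^{\varphi_c(x')}w_c+\int_{\gamma_x}r\,dx-\int_{\gamma_{x'}}r\,dx,$$
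that is, $A_c(x)=A_c(x')$. On the other hand, the first term of $A_c(x)$ is $(1+o(1))s(x)w_c(x)^2$, by \eqref{Estep} and Step 2. The second is $(\frac12+o(1))s(x)w_c(x)^2$, because $G_2(x,t)=(1+o(1))t$ and $\partial_tG_1(x,t)=s(x)+o(1)$ along $\gamma_x$. So $sw_c^2$ is constant up to a factor $1+o(1)$. Since $w_c$ has constant sign and mean $c-b$,
\begin{equation}\label{Ew}
w_c(x)=(1+o(1))\frac{\kappa\,(c-b)}{\sqrt{s(x)}},\qquad\text{where }\ \frac1\kappa=\int_0^1\frac{dt}{\sqrt{s(t)}}.
\end{equation}
Integrating, we see that $h_b$ exists and that $h_b(x)=\kappa\int_0^xs^{-1/2}$.

\medskip\noindent{\em Step 4: convergence of $h_c$.}
By \eqref{Estep} and \eqref{Ew}, $h_b\circ\varphi_c-h_b=(1+o(1))\kappa^2(c-b)$. The average of the left-hand side along an orbit of $\varphi_c$ is $\tau_c$. Together with \eqref{Econj}, this gives
$$h_b\circ\varphi_c-h_b=(1+o(1))\tau_c,\qquad h_c\circ\varphi_c-h_c=\tau_c.$$
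For $x\in[0,1]$, choose $n\in\Z$ such that $x$ lies between $\varphi_c^n(0)$ and $\varphi_c^{n+1}(0)$. By monotonicity, $h_c(x)=n\tau_c+O(\tau_c)$ and $h_b(x)=(1+o(1))n\tau_c+O(\tau_c)$. Since $0\le h_c(x)\le1$, the product $n\tau_c$ is bounded. As $\tau_c\to0$, we conclude that $h_c-h_b=o(1)$.

\medskip
Both partial derivatives of $u$ exist and are continuous, so $u$ is $C^1$. \qed

\section{Proof of the implication (2) $\Rightarrow$ (1) in Theorem \ref{T3}}\label{S5}

Assume that $u$ is $C^1$, and apply subsection \ref{ssC1} to $U_c=c\,\Id+u_c$. It is enough to prove that $\rho$ is strictly increasing. Indeed, by Theorem \ref{T2}, the continuous map $(\theta,c)\mapsto(\theta,\eta_c(\theta))$ is then onto $\A$ and strictly increasing in $c$. So it is a homeomorphism, and the invariant graphs of the $\eta_c$ form a foliation.

Suppose that $\rho$ is constant on $[a,b]$ with $a<b$, so that $\alpha$ is affine there. For $t,t'\in[a,b]$, the function $D=U_{t'}-U_t-(t'-t)h_t$ is continuous and periodic. By \eqref{Econj},
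$$D(x)-D(g_t(x))=\Delta_{t'}(x,g_t(x))\ge0,$$
and the inequality is strict when $\eta_{t'}(x)\ne\eta_t(x)$. Such a point $x$ thus lies in an open interval $I$ with $\inf_ID>\sup_{g_t^n(I)}D$ for all $n\ge1$. The intervals $g_t^n(I)$ are then pairwise disjoint in $\T$, so their lengths tend to $0$. By \eqref{Econj}, $h_t$ has the same oscillation on all of them. As $h_t$ is uniformly continuous, it is constant on $I$.

The functions $\eta_a$ and $\eta_b$ have different means, so they differ at every point of some open interval $J$. For $t\in[a,b]$ and $x\in J$, the number $\eta_t(x)$ differs from $\eta_a(x)$ or from $\eta_b(x)$. Hence $h_t$ is locally constant on $J$, and so constant on $J$. Then $U_b-U_a=\int_a^bh_t\,dt$ is constant on $J$, which means that $\eta_a=\eta_b$ on $J$. This is a contradiction. \qed

\end{document}
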